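\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\def\DDD{{\cal D}}
\def\EEE{{\cal E}}
\def\al{\alpha}
\def\ep{\varepsilon}
\def\whI{\widehat I}
\def\sA{{\sf A}}
\def\sB{{\sf B}}
\def\sC{{\sf C}}
\def\sD{{\sf D}}
\def\sX{{\sf X}}

\begin{document}
\title{Kneading with weights: when is the pressure gap automatic?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Rugh and Tan Lei relate the pressure $\log\rho_1$ of a weighted interval map to a zero of its kneading determinant and to a piecewise linear model, assuming a gap $\rho_\infty<\rho_1$. We remove this assumption for transitive maps of positive entropy that have two branches or are monotone mod one. For the second class, which includes the transitive Lorenz maps and maps $\beta x+\al \bmod 1$, we obtain the gap and a unique equilibrium state for every H\"older weight. We also construct transitive maps with four branches of constant slope for which the gap and its consequences fail. They disprove a conjecture of Buzzi and give a negative answer to the Hofbauer--Raith problem on the density of periodic measures.
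\end{abstract}

\section{Introduction}

Cut $I=[0,1]$ at points $0=c_0<c_1<\dots<c_{\ell+1}=1$, with $\ell\ge1$. On each $I_i=\,]c_i,c_{i+1}[$ take a continuous, strictly monotone branch $f_i:I_i\to I$, of orientation $s_i=\pm1$, and a weight $g_i>0$. An itinerary of length $n$ is weighted by the product of the weights of its letters. Let $\rho_1$ be the growth rate of the sum of these products, and $\rho_\infty$ the growth rate of the largest one.

Extending the theory of Milnor and Thurston \cite{MT}, Rugh and Tan Lei attach to these data a kneading determinant $\DDD(t)$ and a zeta function $\zeta(t)$. They prove the following \cite[Theorems 2.2, 2.3, 2.5]{RT}.

1. $\zeta(t)\DDD(t)=1$ as power series. The function $\DDD$ is analytic for $|t|<1/\rho_\infty$ and has no zero with $|t|<1/\rho_1$.

2. If $\rho_\infty<\rho_1$, then $\DDD(1/\rho_1)=0$ and $\zeta$ has radius of convergence $1/\rho_1$.

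3. If $\rho_\infty<\rho_1$, there is a {\bf PL model}: a continuous non-decreasing surjection $\phi:I\to I$ such that, on each $I_i$ where $\phi$ is not constant, $\phi\circ f_i=\widetilde f_i\circ\phi$ with $\widetilde f_i$ affine of slope $s_i\rho_1/g_i$.

We call the inequality $\rho_\infty<\rho_1$ the {\bf gap}. Without weights it says that the entropy is positive. With weights it involves the very number $\rho_1$ that one wants to compute, so it is natural to ask whether it follows from transitivity and positive entropy.

The question has been studied for H\"older weights. As reported by Climenhaga and Cyr \cite{CC}, Buzzi \cite{Bu} proved the gap for continuous transitive maps and conjectured that continuity is unnecessary; see \cite{LR} for smooth maps. The gap is known for $\beta$-shifts \cite{CT} and their factors \cite{CC}. The maps $\beta x+\al\bmod1$ are singled out in \cite{CC} as an open case. For these, Carapezza, L\'opez and Robertson \cite{CLR} obtained unique equilibrium states when $\beta>2$ and the orbit of $0$ stays away from $1$.\footnote{The preprint \cite{GO} states a related inequality for expanding Lorenz maps and all continuous potentials. In that generality it conflicts with examples of Hofbauer's type \cite{H1} on the doubling map. We do not use it.}

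We prove the gap for all monotone mod one maps that are transitive of positive entropy, with no condition on the critical orbits. For constant weights we also prove it for two branches of any orientations (Theorem \ref{gap}). Points 2 and 3 then hold for every choice of weights, and $\phi$ is a conjugacy (Theorem \ref{cons}).

With four branches Buzzi's conjecture is false, and each conclusion of Points 2 and 3 can fail (Theorems \ref{ex1} and \ref{ex2}). Our second example also settles a problem of Hofbauer and Raith \cite{HR}, who asked whether periodic measures are dense in the ergodic ones for every transitive piecewise monotone map of positive entropy. Density is known for the two classes above \cite{H3,HR}, and \cite{Ta} records that no counterexample was known. We do not decide the case of general maps with three branches.

For the positive result we first show that it suffices for the normalised weights to tend to zero, at any speed, along the cutting times of the critical orbits. We then study these times through Hofbauer's recursion \cite{H2,H3}, measuring intervals with a conformal measure as in \cite{HK}. The main difficulty is that the jump of the weight across a cutting point depends on the past of the orbit, so the recursion is multiplicative only up to bounded errors. Lemma \ref{merge} shows that these errors cancel wherever the weights are not small.

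For the examples we blow up a backward orbit of an interval exchange, in the manner of Denjoy, and reinject the resulting hole. The use of a second eigenvector to make the weights along an orbit summable comes from work on wandering intervals \cite{CG,BHM}. The mechanism of non-unique ergodicity is Keane's \cite{K2}, and Rauzy loops of the kind we use appear in \cite{MMY}.

\section{Notation and results}

As in \cite{RT}, $f$ acts on the ordered set $\whI$ of {\bf germs} $x^+$ ($0\le x<1$) and $x^-$ ($0<x\le1$). This set is compact in the order topology. By an {\bf interval} we mean a non-empty open interval $]u,v[$, identified with the set of germs from $u^+$ to $v^-$. These two are its {\bf end germs}. Intervals are open and closed in $\whI$, and $f$ maps each $I_i$ homeomorphically onto an interval. An interval is {\bf cut} if it lies in no single $I_i$. Let $\EEE$ be the set of the $2\ell+2$ end germs of the $I_i$.

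Let $Z_n$ be the partition into $n$-cylinders, that is, maximal intervals with a common itinerary of length $n$, with $Z_0=\{\whI\}$. Write $\al_n(x)$ for the one containing the germ $x$. For $n\ge1$, $x$ is an end germ of $\al_n(x)$ exactly when $f^kx\in\EEE$ for some $0\le k<n$. We call $n$ a {\bf cutting time} of $x$ if $f^n\al_n(x)$ is cut.

The {\bf entropy} is $h=\lim\frac1n\log\#Z_n$. The map is {\bf transitive} if for any intervals $U,V$ some $f^nU$, $n\ge1$, meets $V$. It is {\bf monotone mod one} if all branches increase and $f(c_i^-)=1^-$, $f(c_i^+)=0^+$ for $1\le i\le\ell$.

A weight $g:\whI\to\,]0,\infty[$ is {\bf H\"older} if, for some $\delta<1$, the oscillation of $\log g$ on $n$-cylinders is $O(\delta^n)$, $n\ge0$. We speak of {\bf constant weights} when $g=g_i$ on each $I_i$. Put $g^n=\prod_{k<n}g\circ f^k$ and $g^n_\al=\sup_\al g^n$, and
$$\|g^n\|_\infty=\max_{\al\in Z_n}g^n_\al,\quad \|g^n\|_1=\sum_{\al\in Z_n}g^n_\al,\quad
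\rho_\infty=\lim\|g^n\|_\infty^{1/n},\quad \rho_1=\lim\|g^n\|_1^{1/n}.$$
Invariant measures are taken on the subshift $\Sigma$ of itineraries. By the variational principle, $\log\rho_1$ is the maximum of $h_\mu+\int\log g\,d\mu$. The measures attaining it are the {\bf equilibrium states}. As $\log\rho_\infty=\max_\mu\int\log g\,d\mu$, the gap holds exactly when all equilibrium states have positive entropy.

\begin{theorem}\label{gap}
Let $f$ be transitive with $h>0$. Suppose that either
\begin{enumerate}
\item[(a)] $f$ is monotone mod one and $g$ is H\"older, or
\item[(b)] $f$ has two branches and the weights are constant.
\end{enumerate}
Then $\rho_\infty<\rho_1$.
\end{theorem}

\begin{theorem}\label{cons}
Under the hypotheses of Theorem \ref{gap}:
\begin{enumerate}
\item[{\bf A.}] There is exactly one equilibrium state, and it has positive entropy.
\item[{\bf B.}] For constant weights, $\DDD$ is analytic on a disc of radius larger than $1/\rho_1$. Its first positive zero and the radius of convergence of $\zeta$ both equal $1/\rho_1$.
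\item[{\bf C.}] For constant weights, a homeomorphism of $I$ conjugates $f$ to a piecewise linear map with slopes $s_i\rho_1/g_i$. An iterate of this map is uniformly expanding.
\end{enumerate}
\end{theorem}

\noindent{\bf Remark.} Case (a) covers every transitive map $\beta x+\al\bmod1$ with $\beta>1$, and every potential $\log g$ that is H\"older on each branch in the usual sense. Transitivity is automatic for $\beta>2$ \cite{CLR}.

\begin{theorem}\label{ex1}
There is a transitive map with four increasing branches of the same slope $\beta>1$, and there are constant weights, such that $\rho_\infty=\rho_1=1$, $|\DDD|$ is bounded away from zero on the open unit disc, and no PL model exists.
\end{theorem}

\begin{theorem}\label{ex2}
There is a transitive map with four increasing branches of the same slope $\beta>1$ such that:
\begin{enumerate}
\item[{\bf A.}] Every periodic orbit spends more than half of its time in $I_2$, while some non-atomic ergodic measure gives $I_2$ mass at most $1/4$. This measure is not a limit of periodic measures.
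\item[{\bf B.}] For the weights $(1,1,\ep,1)$ with $0<\ep<1/16$ we have $\rho_\infty=\rho_1$. Both $\zeta$ and $\DDD$ are analytic and zero-free on a disc of radius larger than $1/\rho_1$.
\end{enumerate}
\end{theorem}

\section{Cutting times and the gap}

In this section $f$ is any transitive map with $h>0$, and $g$ is H\"older. The letter $K$ denotes constants depending only on $f$, $g$ and the measure $m$ chosen below. We write $a\asymp b$ when $K^{-1}\le a/b\le K$. We shall often use that
\begin{equation}\label{dist}
\log g^n\text{ has oscillation }O(\delta^k)\text{ on each }(n+k)\text{-cylinder, uniformly in }n.
\end{equation}

\subsection{A conformal measure}

The next two lemmas are standard (compare \cite{HK,Sh}). We include proofs for germs.

\begin{lemma}\label{cover}
Every interval $U$ has an iterate that is cut, and $U\cup fU\cup\dots\cup f^nU=\whI$ for some $n$.
\end{lemma}

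\begin{proof}
If no iterate is cut, all germs of $U$ have the same itinerary. It is periodic, because some $f^nU$ meets $U$. Every cylinder meets an iterate of $U$, so $\#Z_k$ is bounded, contrary to $h>0$.

It follows that the diameters of $n$-cylinders tend to zero and that every germ has infinitely many cutting times. Periodic germs are also repelling: if $f^px=x$ and $J\subset\al_p(x)$ is an interval with end germ $x$, then $f^pJ\supsetneq J$.

Let $V=\bigcup_{k\ge0}f^kU$. Call an interval good if it lies in $V$, except possibly for its end germs. For $e\in\EEE\cap V$ let $J_e$ be the largest uncut good interval with end germ $e$. Iterate $U$ and each $J_e$ until it is cut. Each piece of a cut good interval lies in some $J_e$. So the finitely many good intervals encountered have a closed, forward invariant union, which is $\whI$ by transitivity. Hence $E=\whI\setminus V$ is finite.

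By transitivity $f$ is onto. Since $f^{-1}E\subset E$, we get $f^{-1}E=E$, and $f$ permutes $E$. Suppose $E\neq\emptyset$ and take $p$ with $f^p=\mathrm{id}$ on $E$. Let $O$ be a union of short intervals having the elements of $E$ as end germs. By compactness $f^{-1}O,\dots,f^{-p}O$ are small neighbourhoods of $E$, and by repulsion $f^{-p}O\subset O$. So only germs close to $E$ ever enter $O$, contrary to transitivity. Thus $V=\whI$, and compactness finishes the proof.
\end{proof}

The operator ${\cal L}\psi(y)=\sum_{fx=y}g(x)\psi(x)$ acts on $C(\whI)$, and ${\cal L}1>0$. The Schauder--Tychonoff theorem gives a probability measure $m$ and $\lambda>0$ with ${\cal L}^*m=\lambda m$. {\em Until the end of Section \ref{pos} we replace $g$ by $g/\lambda$.} Then, for $J\subset\al\in Z_n$,
\begin{equation}\label{conf}
m(J)=\int_{f^nJ}g^n\circ(f^n|_\al)^{-1}\,dm\ \asymp\ g^n_\al\,m(f^nJ).
\end{equation}

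\begin{lemma}\label{atoms}
Every interval has positive mass. If $f^px=x$ with $p\ge1$, then $g^p(x)<1$. If $\liminf g^n(x)<\infty$, then $m\{x\}=0$.
\end{lemma}

\begin{proof}
Images of null sets are null, so the first claim follows from Lemma \ref{cover}. Near a periodic germ, the successive pull-backs of $f^pJ\setminus J$ by the branch of $f^p$ fixing $x$ are disjoint. The $k$-th has mass comparable to $g^p(x)^k$. Hence $g^p(x)<1$, and then $m\{x\}=0$ by \eqref{conf}. For any germ $x$ it follows that $m\{f^nx\}\to0$, whether its orbit is finite or not. Now use $m\{x\}=g^n(x)\,m\{f^nx\}$.
\end{proof}

\subsection{A criterion}

\begin{proposition}\label{crit}
Suppose that, for each $e\in\EEE$, $g^n(e)\to0$ along the cutting times of $e$. Then $m$ has no atoms, $\rho_\infty<1=\rho_1$, and the equilibrium state is unique.
\end{proposition}

If $e$ and $f^ke$ both lie in $\EEE$, then $f^k\al_{n+k}(e)=\al_n(f^ke)$ for large $n$. So the hypothesis holds for $e$ if and only if it holds for $f^ke$.

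\begin{proof}
Let $\al\in Z_n$, $n\ge1$. Let $n-k$ be the first time at which one of its end germs reaches a germ $e\in\EEE$. We call $k\in[1,n]$ the {\bf depth} of $\al$. Both end germs of $f^{n-k}\al$ reach $\EEE$ before time $k$, so $f^{n-k}\al=\al_k(e)$.

Let $\al'\in Z_{n-k}$ contain $\al$. The interval $f^{n-k}\al'$ is cut: either it is $\whI$, or it contains $e$ and $e$ is not one of its end germs. The cylinder $\al$ is determined by $(\al',k,e)$. Cylinders of depth at most $N$ have only finitely many possible images $f^n\al$. With \eqref{conf} this gives
\begin{equation}\label{dec}
g^n_\al\le g^{n-k}_{\al'}\,g^k_{\al_k(e)},\qquad\text{and}\qquad g^n_\al\le K_N\,m(\al)\ \text{ if }k\le N.
\end{equation}

\noindent{\bf Step 1: all cutting times.} Let $b_n$ be the largest $g^n_\al$ among the $\al\in Z_n$ with $f^n\al$ cut. For such $\al$ the depth $k$ is a cutting time of $e$. The hypothesis and \eqref{dec} give
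$$b_n\le\max\Big(K_N\max_{\al\in Z_n}m(\al),\ \ep_N\max_{j<n}b_j\Big),\qquad\text{where }\ep_N\to0.$$
So $(b_n)$ is bounded, and $m$ has no atoms by Lemma \ref{atoms}. Then $\max_{Z_n}m(\al)\to0$, and the same inequality gives $b_n\to0$.

\medskip\noindent{\bf Step 2: $\rho_\infty<1$.} Fix a germ $x$ and put $x_t=f^tx$. Let $R_t$ be the largest uncut interval with end germ $x_t$, and $e_t\in\EEE$ its other end germ. Let $d_t\ge1$ be minimal with $f^{d_t}R_t$ cut.

\smallskip\noindent{\bf Claim.} If $r+d_r<t+d_t$ for all $s\le r<t$, then $g^{t-s}(x_s)\le b_{t-s}$.

\smallskip
Indeed, let $R$ be the largest interval in $\al_{t-s}(x_s)$ with end germ $x_s$. Its other end germ reaches $\EEE$ before time $t-s$, so $f^{r-s}R=R_r$ for some $s\le r<t$. If $f^{t-s}R$ were uncut it would lie in $R_t$, giving $d_r\ge t-r+d_t$. So $t-s$ is a cutting time of $x_s$, which proves the claim.

We now choose constants independent of $x$. There are $B\ge1$ and $\kappa<1$ with $g^k\le B\kappa^k$ on $\al_k(e)$ whenever $e,f^ke\in\EEE$. For eventually periodic $e$ this follows from Lemma \ref{atoms}, and for other $e$ only finitely many $k$ occur. Put $G=\max(1,\sup g)$. Take $N$ with $b_n\le1/(2BG)$ for $n\ge N$. Take $M>N$ so that no $(M-N)$-cylinder contains two germs of $\EEE\cup\dots\cup f^N\EEE$ with the same direction.

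Call $t$ {\em deep} if $d_t\ge M$. Suppose that $s<t\le s+N$ are both deep. Then $f^{t-s}e_s$ and $e_t$ lie in $\al_{M-N}(x_t)$, and both have the direction opposite to $x_t$. So they are equal. Group the deep times of $[0,n]$ into maximal clusters in which consecutive times differ by at most $N$. For a cluster running from $s$ to $t$ we get $f^{t-s}e_s=e_t$ and $x_s\in\al_{t-s}(e_s)$. Hence
$$g^{t+1-s}(x_s)\le BG\kappa^{t-s}.$$

Let $t'>t+N$ begin the next cluster. Call $r\in[t+1,t']$ a {\em record} if $r+d_r$ exceeds all its earlier values in this range. Both $t+1$ and $t'$ are records. Consecutive records differ by at most $M$, since $d_r<M$ for $t<r<t'$. We can therefore divide $[t+1,t']$ at records into one or more pieces of length between $N$ and $2N+M$. By the claim, each piece has weight at most $1/(2BG)$.

The times before the first cluster and after the last one (all of $[0,n]$, if there is no cluster) are divided in the same way, up to remainders of bounded length. Let $n_1$ be the total length of the clusters and $n_2$ the number of pieces. Every cluster but the last is followed by a piece, so
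$$g^n(x)\le K\kappa^{n_1}2^{-n_2},\qquad n\le n_1+(2N+M+1)n_2+K.$$
Thus $\rho_\infty<1$.

\medskip\noindent{\bf Step 3: $\rho_1=1$.} By \eqref{conf}, $\|g^n\|_1\ge1$. Put $\eta_N=\#\EEE\sum_{k>N}\|g^k\|_\infty$ and choose a new $N$ with $\eta_N\le1/2$. Summing \eqref{dec} gives $\|g^n\|_1\le K_N+\frac12\max_{j<n}\|g^j\|_1$. So $S=\sup_n\|g^n\|_1$ is finite.

\medskip\noindent{\bf Step 4: uniqueness.} That a gap leads to uniqueness is well known \cite{DKU,BS}. Here is a short argument in the style of Bowen \cite{Bo}. Let $A$ be a finite union of cylinders and $S_n(A)=\sum_{\al\in Z_n,\,\al\subset A}g^n_\al$. Summing \eqref{dec} over $\al\subset A$ gives $\limsup S_n(A)\le2K_Nm(A)$. For an equilibrium state $\mu$ and large $n$, concavity of the logarithm gives
$$0\le\sum_{\al\in Z_n}\mu(\al)\log\frac{g^n_\al}{\mu(\al)}\le\mu(A)\log S_n(A)+\log 2S.$$
So $\mu(A)\to0$ uniformly as $m(A)\to0$, and $\mu\ll m$ on $\Sigma$.

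Let $X=f^{-1}X$ be a Borel set of itineraries with $m(X)>0$. The $n$-cylinders of depth above $N'$ have total mass at most $S\eta_{N'}$, which is less than $m(X)/2$ for large $N'$. By martingale convergence, there are cylinders of depth at most $N'$ in which the density of $X$ tends to $1$. Their images range over finitely many intervals. By \eqref{conf}, $X$ has full measure in one of these, and by Lemma \ref{cover}, $m(X)=1$. Distinct ergodic measures are carried by disjoint invariant sets, so there is only one ergodic equilibrium state, and hence only one equilibrium state.
\end{proof}

\section{Mod one maps and maps with two branches}\label{pos}

We now check the hypothesis of Proposition \ref{crit}, which will give Theorems \ref{gap} and \ref{cons}. Until Section \ref{two}, $f$ is monotone mod one. It then suffices to treat $e=0^+$ and $e=1^-$.

\subsection{The recursion on cutting times}

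A {\bf node} of type $e\in\{0^+,1^-\}$ is a pair $v=(e,n)$ such that $n-1$ is a cutting time of $e$. Its length is $|v|=n$. Nodes of one type are ordered by length, and $v_-,v_+$ denote the neighbours of $v$. Set
$$C_v=\al_{|v|}(e),\qquad L_v=f^{|v|}C_v,\qquad W(v)=\frac{m(C_v)}{m(L_v)}.$$
By \eqref{conf}, $W(v)$ is an average of $g^{|v|}$ over $C_v$. Our goal is to prove $W(v)\to0$ as $|v|\to\infty$. We put $C_{v_-}=\whI$ when $|v|=1$, so that always $C_{v_-}=\al_{|v|-1}(e)$.

Since $f$ is monotone mod one, $L_v$ abuts the end of $I$ opposite to $e$. Let $\tau v$ be the first node $u$ of the other type with $C_u\subsetneq L_v$. Then $L_v\subset C_{u_-}$, and therefore
$$|v_+|=|v|+|\tau v|.$$
The $|u|$-cylinders divide $L_v$ into $C_u$ at one end, $f^{|v|}C_{v_+}$ at the other, and possibly some middle pieces, which $f^{|u|}$ maps onto $\whI$. We call $v_+$ {\bf simple} if there is no middle piece. Nodes of length $1$ count as not simple. We call $v_+$ {\bf inward} if $L_{v_+}\subsetneq L_v$, and {\bf outward} otherwise. Finally put
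$$q_v=\frac{m(C_v)}{m(C_{v_-})},\quad p_v=1-q_v,\qquad\text{and, if }|v|>1,\quad \pi v=\tau(v_-),\quad r_v=\frac{m(C_{\pi v})}{m(L_{v_-})}\le1.$$
These quantities satisfy
\begin{align}
W(v)&\asymp W(v_-)\,W(\pi v)&&\text{if }|v|>1,\label{mult}\\
r_v&=p_v\exp O(\delta^{|\pi v|})&&\text{if $v$ is simple},\label{rp}\\
W(v)&\le K\,m(C_{v_-}\setminus C_v)&&\text{if $v$ is not simple},\label{ns}\\
W(v)&\le q_v\,W(v_-)&&\text{if $v$ is outward}.\label{out}
\end{align}
Relation \eqref{mult} holds because $f^{|v_-|}C_v$ and $C_{\pi v}$ lie in the same $(|\pi v|-1)$-cylinder. For \eqref{rp}, note that $f^{|v_-|}$ maps $C_{v_-}\setminus C_v$ onto $C_{\pi v}$, and apply \eqref{dist} on the $(|v|-1)$-cylinder $C_{v_-}$. For \eqref{ns}, a middle piece pulls back to a subset of $C_{v_-}\setminus C_v$ of mass $\asymp W(v)$. Relation \eqref{out} follows from the definitions.

\begin{lemma}\label{trap}
Let $w$ be a sufficiently long node such that $w_+$ is simple and inward, and let $u=\tau w$. Then $\tau u\le w$. If $\tau u=w$, then $u_+$ is not both simple and inward.
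\end{lemma}

\begin{proof}
The map $f^{|u|}$ sends the two pieces of $L_w$ onto $L_u$ and into $L_w$. If $\tau u>w$, then $L_u\subset C_w$, so $f^{|w|}$ sends $L_u$ in one piece into $L_w$. If $\tau u=w$ and $u_+$ is simple and inward, then $f^{|w|}$ sends the two pieces of $L_u$ onto $L_w$ and into $L_u$.

Let $a_n$ be the number of $n$-cylinders meeting $L_w$ plus the number meeting $L_u$. In both cases $a_n\le a_{n-|u|}+a_{n-|w|}\le a_{n-1}+a_{n-|w|}$ for large $n$. By Lemma \ref{cover}, $a_n$ has exponential growth rate $h$. So $1\le\exp(-h)+\exp(-h|w|)$, which is false for long $w$.
\end{proof}

For $w$ and $u$ as in the lemma, rearranging the four masses gives
\begin{equation}\label{loop}
W(w)\,W(u)=r_{w_+}\,r_{u_+}\prod_{\tau u<y\le w}q_y\ \le\ 1.
\end{equation}
By \eqref{mult} and \eqref{ns}--\eqref{loop}, every long node has $W(v)\le\max(K,W(v_-))$. So {\em $W$ is bounded}. Lemma \ref{atoms} then gives $m(C_v)\to0$ as $|v|\to\infty$.

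\subsection{Heavy nodes}

We now consider sequences of nodes. We omit the index, discard finitely many terms when convenient, and write $a\sim b$ for $a/b\to1$. A sequence $v$ is {\bf heavy} if $|v|\to\infty$ and $\inf W(v)>0$. We must show that there is none.

Let $v$ be heavy. Then $m(C_{\tau v})\le m(L_v)\to0$, so $|\tau v|\to\infty$. By \eqref{mult}, $v_-$ is heavy, and hence so is $\pi v$. By \eqref{ns}, $v$ is simple, and by \eqref{rp}, $r_v\sim p_v$. Since $m(L_v)\to0$, there is a last inward node $y\le v$, and $|y|\to\infty$. By \eqref{out}, $W$ decreases from $y$ to $v$, so $y$ is heavy.

\begin{lemma}\label{alt}
Let $w_+$ be heavy and inward, and put $u=\tau w$, $w_0=\tau u$. Along a subsequence, one of the following holds.
\begin{enumerate}
\item[(i)] $W$ decreases from $w_0$ to $w$, and $u_+$ is heavy and outward.
\item[(ii)] There is a heavy inward $y$ with $w_0<y\le w$, and $W$ decreases from $y$ to $w$.
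\end{enumerate}
\end{lemma}

\begin{proof}
The sequences $w$ and $u$ are heavy, $|w_0|\to\infty$, and $w_0\le w$ by Lemma \ref{trap}. If some node of $]w_0,w]$ is inward, the last one gives (ii). Otherwise $L_{w_0}\subset\dots\subset L_w$, and $W$ decreases from $w_0$ to $w$. Then $w_0$ is heavy. By \eqref{mult}, $u_+$ is heavy, hence simple.

Suppose that $u_+$ is inward. Lemma \ref{trap} gives $w_0<w$, and applied to $u$ it gives $\tau w_0\le u$. The inclusions above give $\tau w_0\ge\tau(w_-)\ge\tau w=u$. So $\tau(w_-)=u$, and $C_u\subsetneq L_{w_-}\subset L_w$. As $w_+$ is simple, $L_w\setminus C_u$ lies in one $|u|$-cylinder. Therefore
$$L_w=f^{|u|}(L_{w_-}\setminus C_u)\subset f^{|u|}(L_w\setminus C_u)=L_{w_+}.$$
This is impossible because $w_+$ is inward. So (i) holds.
\end{proof}

The {\bf chain} $\Gamma(v)$ of a node consists of $v,\pi v,\pi^2v,\dots$, up to and including the first node that is not simple. Two chains that meet coincide from then on.

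\begin{lemma}\label{merge}
If $v$ is heavy, then $\Gamma(v)$ and $\Gamma(v_-)$ share a node whose length tends to infinity.
\end{lemma}

\begin{proof}
Since a heavy sequence exists, a heavy inward one exists, and we apply Lemma \ref{alt} to it. By \eqref{out} and \eqref{loop},
\begin{align*}
\text{in case (i),}\quad &q_{u_+}\ge W(u_+)/W(u),&&p_{u_+}\sim r_{u_+}\ge W(w)W(u);\\
\text{in case (ii),}\quad &q_y\ge W(w)W(u),&&p_y\sim r_y\ge W(y_-)W(\pi y).
\end{align*}
So $p$ and $q$ are both bounded away from zero on an infinite set of nodes. Hence
\begin{equation}\label{zero}
\prod_{\text{all nodes }y}\max(p_y,q_y)=0.
\end{equation}

Next we show that every node $a$ satisfies
\begin{equation}\label{chain}
W(a)\le K\,m(C_a)\prod_{y\in\Gamma(a)}\frac{p_y}{q_y}.
\end{equation}
Take $x\in C_a$, and put $x_y=f^{|a|-|y|}x$ for $y\in\Gamma(a)$. By induction along the chain, $x_y\in C_{y_-}$. If $y$ is simple, then as for \eqref{rp},
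$$g^{|y_-|}(x_y)=\frac{m(C_{y_-}\setminus C_y)}{m(C_{\pi y})}\exp O(\delta^{|\pi y|})
=\frac{p_y}{q_y}\,\frac{m(C_y)}{m(C_{\pi y})}\exp O(\delta^{|\pi y|}).$$
For the last node $y$ of the chain, \eqref{ns} gives $g^{|y|}(x_y)\le K\,m(C_y)\,p_y/q_y$. The product of all the left-hand sides is $g^{|a|}(x)\asymp W(a)$. The masses telescope, and the errors have a bounded sum because the lengths are distinct. This proves \eqref{chain}.

Let $(a,b)=(v_-,\pi v)$ if $\pi(v_-)\le\pi v$, and $(a,b)=(v,\pi(v_-))$ otherwise. In both cases $a$ and $b$ are heavy and of opposite types, with $\pi a\le b$ and $\pi b\le a$. So their chains lie in $Y=\{y\le a\}\cup\{y\le b\}$. We also have $m(C_a)m(C_b)=\prod_{y\in Y}q_y$. Multiplying the inequalities \eqref{chain} for $a$ and $b$, we obtain
$$W(a)W(b)\le K^2\prod_{y\in\Gamma(a)\cap\Gamma(b)}\frac1{q_y}\ \prod_{y\in Y}\max(p_y,q_y).$$
The last product tends to zero by \eqref{zero}, and the left-hand side is bounded below. So the length of the longest node of $\Gamma(a)\cap\Gamma(b)$ tends to infinity. As $v$ and $v_-$ are simple, this intersection lies in $\Gamma(v)\cap\Gamma(v_-)$.
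\end{proof}

\subsection{Proof of Theorem \ref{gap}, case (a)}

Let $z_v$ be the endpoint of $C_v$ interior to $I$. Define the jump and the corrected weight by
$$\xi(v)=\frac{g^{|v|}(z_v^+)}{g^{|v|}(z_v^-)}\asymp1,\qquad V(v)=\xi(v)^{\pm1}\,W(v),$$
with exponent $+1$ for type $0^+$ and $-1$ for type $1^-$.

If $y\in\Gamma(v)$, then $f^{|v|-|y|}z_v^\pm=z_y^\pm$, so $\xi(v)=\xi(y)\exp O(\delta^{|y|})$ by \eqref{dist}. For each $N$, having chains that share a node longer than $N$ is a transitive relation. Applying Lemma \ref{merge} to the worst node between $y$ and $v$, we get
\begin{equation}\label{jump}
\xi(y)\sim\xi(v)\quad\text{if $y\le v$, $|y|\to\infty$, and $W$ is uniformly bounded below on $[y,v]$.}
\end{equation}

Let $v$ be heavy. For each of $y=v,v_-,\pi v$ we have $|\tau y|\to\infty$, so $g^{|y|}\sim W(y)$ uniformly on $C_y$, by \eqref{dist}. Let $x$ be the germ at $z_v$ that is not in $C_v$. Then $V(v)\sim g^{|v|}(x)$. Also $x\in C_{v_-}$ and $f^{|v_-|}x\in C_{\pi v}$. Finally $\xi(v_-)\sim\xi(v)\sim\xi(\pi v)$, and the nodes $v_-$ and $\pi v$ have opposite types. Therefore
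\begin{equation}\label{exact}
V(v)\sim W(v_-)\,W(\pi v)\sim V(v_-)\,V(\pi v).
\end{equation}

Suppose that $\omega=\limsup_{|v|\to\infty}V(v)$ is positive. Call a heavy sequence {\em extremal} if $V\to\omega$ along it. By \eqref{jump}, if $v$ is extremal, $y\le v$ is heavy and $W$ decreases from $y$ to $v$, then $y$ is extremal. So there is an extremal inward sequence $w_+$. Put $u=\tau w$.

By \eqref{loop} and \eqref{exact}, $\omega\le1$ and $\omega\le\omega^2$. Thus $\omega=1$, the sequences $w$ and $u$ are extremal, and every factor in the middle of \eqref{loop} tends to $1$. In particular $p_{w_+}\to1$, and the same holds for any extremal inward sequence. Now apply Lemma \ref{alt}.

In case (ii), $y$ is extremal and inward, so $p_y\to1$. But $q_y$ is a factor of \eqref{loop}, so $q_y\to1$.

In case (i), $w_0$ is extremal, so $V(u_+)\sim V(u)V(w_0)\to1$. By \eqref{out} and \eqref{jump},
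$$q_{u_+}\ge W(u_+)/W(u)\sim V(u_+)/V(u)\to1.$$
But $p_{u_+}\sim r_{u_+}\to1$.

Both cases contradict $p+q=1$. Hence $W(v)\to0$, and Proposition \ref{crit} applies. \qed

\subsection{Proof of Theorem \ref{gap}, case (b)}\label{two}

Write $c=c_1$. Preimages of $0^+$ and $1^-$ lie in $\EEE$. By Lemma \ref{cover} these two germs are therefore iterates of $c^+$ or $c^-$, and it suffices to treat $e=c^\pm$.

A node is now a pair $v=(e,n)$ with $e=c^\pm$ and $n=|v|\ge1$ a cutting time of $e$. Put $C_v=\al_{n+1}(e)$ and $L_v=f^nC_v$. Both intervals abut $c$. Let $u=\tau v$ be the first node on the side of $L_v$ with $C_u\subsetneq L_v$. Then $|v_+|=|v|+|u|$, and $c$ divides $f^{|u|}L_v$ into $L_u$ and $L_{v_+}$. Since the weights are constant,
$$W(v):=g^{|v|}(e)=m(C_v)/m(L_v),\qquad W(v_+)=W(v)W(u).$$

Call $v$ {\em reversing} if $f^{|v|}$ decreases on $C_v$. Then $L_v$ is on the same side of $c$ as $C_v$. By Lemma \ref{cover} it is not contained in $C_v$, so $W(v)<1$.

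We claim that $W(v_+)<\max(1,W(v))$ for long $v$. This is clear if $u$ or $v_+$ is reversing. If neither is, then $v$ is not reversing either. So $L_v$ and $L_{v_+}$ lie on one side of $c$, and $C_v$ and $L_u$ on the other. If $L_{v_+}\supset L_v$, then $W(v_+)<W(v)$. If not, the counting argument of Lemma \ref{trap} excludes $L_u\subset C_v$. Then $C_v\subsetneq L_u$ and $C_u\subsetneq L_v$, so $W(v)W(u)<1$. This proves the claim.

Thus $W$ is bounded, and $m(C_v)\to0$ by Lemma \ref{atoms}. Suppose that $W\ge1$ on all long nodes of one type. Then none of these nodes $v$, and none of the $\tau v$, is reversing. By the last paragraph the intervals $L_v$ increase. This gives $W(v)\to0$, a contradiction. So by the claim there is $N$ with $W(v)<1$ whenever $|v|\ge N$.

If $|\tau v|\ge N$, then $W(v_+)<W(v)$. If $|\tau v|$ stays bounded while $|v|\to\infty$, then $W(v_+)\le K\,m(C_v)/m(C_{\tau v})\to0$. These two facts show that $\omega=\limsup W$ is less than $1$. The second also shows that $\omega\le\omega^2$. So $\omega=0$, and Proposition \ref{crit} applies. \qed

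\medskip
{\noindent\em Proof of Theorem \ref{cons}.} Part A follows from Proposition \ref{crit}. Part B follows from the gap and Points 1 and 2 of the introduction. For Part C, the measure $m$ has no atoms and charges every interval, so $\phi(x)=m(]0,x[)$ is a homeomorphism. Proposition \ref{crit} shows that $\lambda=\rho_1$ for the original weights. So $m(fJ)=(\rho_1/g_i)\,m(J)$ for $J\subset I_i$, which gives the slopes. The slopes of the $n$-th iterate have modulus at least $\rho_1^n/\|g^n\|_\infty$, which tends to infinity. \qed

\section{The gap may fail with four branches}

Here we prove Theorems \ref{ex1} and \ref{ex2}. The four branches are labelled $\sA,\sB,\sC,\sD$. For a word $w$, $|w|$ is its length and $g(w)$ is the product of the weights of its letters.

\subsection{Blowing up an interval exchange}

Given positive integers $i_k,j_k$ ($k\ge0$), define words by $\sX_0=\sX$ for each letter $\sX$, and
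\begin{equation}\label{words}
\begin{aligned}
\sA_{k+1}&=\sA_k\sD_k(\sB_k\sD_k)^{i_k},&\qquad \sC_{k+1}&=\sA_k\sD_k\sC_k^{\,j_k+1}\sD_k,\\
\sB_{k+1}&=\sA_k\sD_k(\sB_k\sD_k)^{i_k+1},& \sD_{k+1}&=\sA_k\sD_k\sC_k^{\,j_k}\sD_k.
\end{aligned}
\end{equation}
By Appendix \ref{rauzy}, there is an exchange $T$ of four intervals $\sA<\sB<\sC<\sD$ of $I$, reversing their order, with the following properties.
\begin{itemize}
\item No forward orbit of a discontinuity of $T^{-1}$ contains a discontinuity of $T$, and every infinite half-orbit is dense.
\item There are intervals $\Delta_k$ with left end $0$ and lengths tending to $0$ on which the first return map again reverses the order of four intervals. Their return itineraries are $\sA_k,\sB_k,\sC_k,\sD_k$.
\end{itemize}
Call the finite itineraries of $T$ the {\bf $T$-words}. There are at most $3n+1$ of length $n$. As $T$ has no periodic point, no non-empty word has all its powers among them.

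Let $z$ be the point between $\sC$ and $\sD$. Put $z_n=T^{-n}z$ for $n\ge0$, and let $u_n$ be the itinerary of length $n$ of $z_n$. Since $T(z^+)=0^+$, the word $u_n\sD$ is a suffix of $\sD_k$ for large $k$. We call the words $w_n=u_n\sC$ {\bf blocks}, and set
$$F(t)=\sum_{n\ge0}g(w_n)\,t^{n+1}.$$

Let $y$ be the right end of $T\sC$. Define $\beta>1$ by $\sum_{z_n>y}\beta^{-n-1}=1$, which is possible because the sum has infinitely many terms. Put
$$l_n=(\beta-1)\beta^{-n-1},\qquad\Phi(x)=\sum_{z_n<x}l_n,\qquad H_n=\,]\Phi(z_n),\Phi(z_n)+l_n[.$$
The $H_n$ are disjoint, have total length $1$, and are ordered like the $z_n$. Let $I_\sX$ be the smallest interval containing the $H_n$ with $z_n\in\sX$, where $H_0$ is assigned to $\sC$. On $I_\sX$ let $f$ be affine of slope $\beta$, sending the left end to the image under $\Phi$ of the left end of $T\sX$. From $\beta l_n=l_{n-1}$ and the choice of $\beta$ we get
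$$f\circ\Phi=\Phi\circ T\ \text{ on each }\sX,\qquad fH_n=H_{n-1}\ \ (n\ge1),\qquad fH_0=\,]\Phi(y),1[.$$

For such a map, the zeta function of \cite{RT} is $\zeta(t)=\exp\sum_{n\ge1}N_nt^n/n$, where $N_n$ is the sum of $g^n$ over the fixed points of $f^n$ interior to $n$-cylinders \cite[Appendix A]{RT}.

\begin{lemma}\label{blow}
The map $f$ is transitive, with $h>0$. Every $T$-word is an itinerary of $f$. If $f^nx=x$, the itinerary of length $n$ of $x$ is a cyclic permutation of a concatenation of blocks. If $t>0$ and $F(t)<1$, then
\begin{equation}\label{sums}
\sum_{n\ge0}\|g^n\|_1t^n\le\frac1{1-F(t)}\sum_{T\text{-words }w}g(w)\,t^{|w|},\qquad
\sum_{n\ge1}\frac{N_n}n\,t^n\le\frac{F(t)}{1-F(t)}.
\end{equation}
\end{lemma}

\begin{proof}
An interval that is not inside one $H_n$ contains some $H_k$, because the $z_n$ are dense. An interval inside one $H_n$ is stretched by $\beta$. So every interval has an iterate containing $H_0$. The iterates of $H_0$ contain infinitely many $H_n$, and hence all of them. This proves transitivity. Also $\#Z_n\ge\beta^n$, so $h>0$. Each $T$-word is a prefix of some $u_n$, and so is an itinerary of $f$.

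Suppose that a germ $x$ avoids $H_0$ at times $0,\dots,n-1$. Nearby points of the dense set $\bigcup H_k$ do the same, so they lie in intervals $H_k$ with $k\ge n$. Hence the itinerary of length $n$ of $x$ is a $T$-word, and it is $u_n$ if $f^nx\in H_0$. Cutting after each visit to $H_0$, we see that every finite itinerary of $f$ is a concatenation of blocks followed by a $T$-word, either of which may be empty. We also see that every periodic germ visits $H_0$. The remaining statements follow, as a word of length $n$ has at most $n$ cyclic permutations.
\end{proof}

\subsection{Proof of Theorem \ref{ex1}}

Take $i_k=j_k=1$. Let $\theta\approx1.8379$ be the root in $]1,2[$ of $\theta^4-7\theta^3+13\theta^2-7\theta+1$. Define a function $\chi$, additive under concatenation, by
$$\chi(\sD)=-1,\quad\chi(\sC)=-\frac\theta{\theta-1},\quad\chi(\sA)=2-\theta-\chi(\sC),\quad\chi(\sB)=(\theta-1)\chi(\sA)+2.$$
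Substitution gives $\chi(\sX_1)=\theta\chi(\sX)$ for the four letters, so $\chi(\sX_k)=\theta^k\chi(\sX)$. To two decimals, the values of $\chi$ on successive prefixes are
$$\begin{array}{l|rrrrrr}
\sA_1={\sf ADBD}&2.36&1.36&5.33&4.33\\
\sB_1={\sf ADBDBD}&2.36&1.36&5.33&4.33&8.30&7.30\\
\sC_1={\sf ADCCD}&2.36&1.36&-0.84&-3.03&-4.03\\
\sD_1={\sf ADCD}&2.36&1.36&-0.84&-1.84
\end{array}$$
At the junctions of the level $k$ words in $\sX_{k+1}$, the partial sums are $\theta^k$ times these numbers. By induction, the partial sums along $\sX_k$ never fall below the smaller of the two end values $0$ and $\chi(\sX_k)$.

It follows that a prefix of $\sA_{k+1}$ or $\sB_{k+1}$ is either a prefix of $\sA_k$ or has $\chi\ge\theta^k$. Likewise a suffix of $\sC_{k+1}$ or $\sD_{k+1}$ is either a suffix of $\sD_k$ or has $\chi\le-\theta^k$. Put $\gamma=\log\theta/\log6$. Since $4^k\le|\sX_k|\le6^k$, we obtain
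\begin{equation}\label{drift}
\chi(P)\ge|P|^\gamma/\theta,\qquad\chi(Q)\le-|Q|^\gamma/\theta
\end{equation}
for every prefix $P$ of an $\sA_k$ or $\sB_k$, and every suffix $Q$ of a $\sC_k$ or $\sD_k$.

Take $g_\sX=\exp(s\chi(\sX))$, with $s$ so large that $\sum_{n\ge1}\exp(-sn^\gamma/\theta)<1$. As $\chi(w_n)\le\chi(u_n\sD)$, \eqref{drift} gives $F(1)<1$.

For each $k$, a $T$-word is a concatenation of level $k$ words, up to two ends of bounded length. Since $\theta<4$, it follows that $\chi(w)=o(|w|)$ uniformly over $T$-words. So $\rho_\infty\ge1$, and the first series in \eqref{sums} converges for $t<1$. Thus $\rho_\infty=\rho_1=1$. By the second inequality in \eqref{sums}, $\log\zeta$ is bounded on the unit disc. So $\DDD=1/\zeta$ is bounded away from zero there.

Suppose that a PL model $\phi$ exists. Then $\nu=d\phi$ is a non-atomic probability measure, and
$$\nu(J)\le g_\sX\,\nu(fJ)\quad\text{for }J\subset I_\sX,\qquad\text{with equality if }\nu(I_\sX)>0.$$
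The points that visit $H_0$ at least $r$ times have mass at most $F(1)^r$. So almost every orbit eventually stays outside $\bigcup H_n$. Preimages of null sets are null, so the complement of $\bigcup H_n$ has positive mass. Up to a countable set, this complement is $\Phi(I)$.

Thus $\nu'(J)=\nu(\Phi(J))$ is a non-zero, non-atomic measure with $\nu'(J)\le g_\sX\nu'(TJ)$ for $J\subset\sX$. The $T$-preimages of any one interval $\sX$ cover $I$ up to a countable set. So $\nu'(\sX)>0$ for each $\sX$, and equality holds throughout.

Up to finitely many points, $I$ is the union of the four return towers over $\Delta_k$. In the towers of $\sA_k$ and $\sB_k$, the floor reached after a prefix $P$ has mass at most $\nu'(\Delta_k)/g(P)$. In those of $\sC_k$ and $\sD_k$, the floor followed by a suffix $Q$ has mass at most $g(Q)\,\nu'(\Delta_k)$. By \eqref{drift} and the choice of $s$, each tower has mass at most $2\nu'(\Delta_k)$. So $\nu'(I)\le8\nu'(\Delta_k)\to0$, a contradiction. \qed

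\subsection{Proof of Theorem \ref{ex2}}

Choose recursively $j_k=|\sA_k|+2|\sD_k|$, and then $i_k$ so large that $|\sA_{k+1}|\ge2^{k+3}|\sD_{k+1}|$.

\medskip\noindent{\bf Part A:} Let $\chi(w)$ now be the number of letters $\sC$ in $w$ minus the number of other letters. We claim that for $k\ge1$,
$$\chi(\sC_k)\ge1,\qquad\chi(\sD_k)\ge0,\qquad\chi(Q)\ge-1\ \text{ for every suffix $Q$ of $\sC_k$ or $\sD_k$}.$$
This is clear for $\sC_1={\sf ADCCCCD}$ and $\sD_1={\sf ADCCCD}$. The first two inequalities pass from $k$ to $k+1$ by the choice of $j_k$. For the same reason, a suffix at level $k+1$ that contains all the copies of $\sC_k$ has $\chi\ge0$. Any other suffix is a suffix of $\sD_k$, or has the form $Q\,\sC_k^{\,r}\sD_k$ with $Q$ a suffix of $\sC_k$. This proves the claim.

Hence $\chi(w_n)=\chi(u_n\sD)+2\ge1$: more than half of the letters of each block are $\sC$. By Lemma \ref{blow}, every periodic orbit spends more than half of its time in $I_\sC=I_2$.

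Let $\eta_k$ be the larger of the proportions of the letter $\sC$ in $\sA_k$ and $\sB_k$. Then $\eta_1=0$, and \eqref{words} gives
$$\eta_{k+1}\le\eta_k+|\sD_k|/|\sA_k|\le\eta_k+2^{-k-2}\qquad(k\ge1).$$
So $\eta_k\le1/4$ for all $k$. A limit of the empirical measures along the words $\sA_k$ is invariant and gives $I_2$ mass at most $1/4$. So does one of its ergodic components $\mu$. This component cannot be periodic, so it has no atoms and can also be viewed as a measure on $I$. The boundary of $I_2$ is $\mu$-null, so $\mu$ is not a weak limit of periodic measures, on $\Sigma$ or on $I$.

\medskip\noindent{\bf Part B:} The words $\sA_k$ give $\rho_\infty\ge\ep^{1/4}>2\sqrt\ep$. On the other hand $g(w_n)\le\ep^{(n+1)/2}$, so $F(t)<1$ for $0<t<1/(2\sqrt\ep)$. The first series in \eqref{sums} therefore converges for $t<1/\rho_\infty$, whence $\rho_1=\rho_\infty$. The second shows that $\log\zeta$ is analytic on the disc of radius $1/(2\sqrt\ep)>1/\rho_1$. So $\zeta$ and $\DDD=1/\zeta$ are analytic and zero-free there. \qed

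\appendix

\section{The Rauzy loop}\label{rauzy}

An interval exchange is described by a top and a bottom row of letters, listing its intervals before and after the exchange. A step of Rauzy induction compares the last interval $a$ of the top row with the last interval $b$ of the bottom row, and the longer one wins. In its own row, the loser moves to the place just after the winner. Its new return word is the word of $b$ followed by the word of $a$. The other words do not change. Starting from ${\sf ABCD}/{\sf DCBA}$, consider the loop
$$\begin{array}{l|l|l}
\text{winner}&\text{new rows}&\text{new word}\\ \hline
\sD&{\sf ABCD}/{\sf DACB}&\sA\mapsto\sA\sD\\
\sD&{\sf ABCD}/{\sf DBAC}&\sB\mapsto\sB\sD\\
\sC\ (j\text{ times})&{\sf ABCD}/{\sf DBAC}&\sD\mapsto\sC^j\sD\\
\sD&{\sf ABCD}/{\sf DCBA}&\sC\mapsto\sC^{j+1}\sD\\
\sA&{\sf ADBC}/{\sf DCBA}&\sD\mapsto\sA\sD\sC^j\sD\\
\sA&{\sf ACDB}/{\sf DCBA}&\sC\mapsto\sA\sD\sC^{j+1}\sD\\
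\sB\ (i\text{ times})&{\sf ACDB}/{\sf DCBA}&\sA\mapsto\sA\sD(\sB\sD)^i\\
\sA&{\sf ABCD}/{\sf DCBA}&\sB\mapsto\sA\sD(\sB\sD)^{i+1}
\end{array}$$
Concatenating these loops with parameters $(i_k,j_k)$ gives the words \eqref{words}, along a path in which every letter wins infinitely often.

Any such path is the Rauzy path of an exchange $T$ without connections, and the lengths of the induction intervals tend to zero \cite[Section 1.2]{MMY}. Here a connection is an orbit segment from a discontinuity of $T^{-1}$ to one of $T$. By Keane's theorem \cite{K1}, an exchange without connections has all its infinite half-orbits dense. These are the properties used in Section 5.

\end{document}
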